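\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Defn}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Example}[thm]{Example}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{defn}{\begin{Defn}\rm}{\end{Defn}}
\newenvironment{rem}{\begin{Remark}\rm}{\end{Remark}}
\newenvironment{exa}{\begin{Example}\rm}{\end{Example}}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newcommand{\qed}{\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newenvironment{proof}{\noindent{\bf Proof.}}{\qed}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\sub}{\subseteq}
\begin{document}
\begin{center}
{\Large\bf Fr\'echet half-Lie groups with H\"older continuous\\[2mm]
left translations are Lie groups}
\end{center}
\begin{center}
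Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Let $G$ be a topological group and a Fr\'echet manifold, with smooth right
translations. We prove that $G$ is a Lie group as soon as each left translation
is H\"older continuous at~$1$. We also solve two problems of Gl\"ockner and Neeb.
If a group has smooth multiplication and continuous inversion, then its inversion
is smooth. The corresponding statement for smooth families of diffeomorphisms
is false. It becomes true if the inverses are H\"older continuous of degree
greater than $1/3$, and this threshold is sharp.

\section*{Introduction}
Hilbert's fifth problem asks how much of the differentiability in the definition
of a Lie group is automatic. A classical form of it concerns \emph{half-Lie
groups}: topological groups which are smooth manifolds and whose right
translations are smooth \cite{KMR}, \cite{MaN}, \cite{BHM}. In finite dimensions
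these are Lie groups, by a theorem of Segal~\cite{Seg}. In infinite dimensions
they need not be, as groups of $C^k$-diffeomorphisms show. By work of
Birkhoff~\cite{Bir} and Enflo~\cite{Enf}, a Banach half-Lie group is a Lie group
if its multiplication is locally uniformly continuous.

We know of no counterpart beyond Banach spaces, where one has neither an inverse
function theorem nor an existence theorem for differential equations. Two more
basic questions are listed as open in the monograph of Gl\"ockner and
Neeb~\cite{GaN}. If the multiplication of a group is smooth and the inversion is
continuous, is the inversion smooth (Problem~D.4.13)? If $(n,x)\mapsto\varphi_n(x)$
is a smooth family of diffeomorphisms and $(n,x)\mapsto\varphi_n^{-1}(x)$ is
continuous, is the latter map smooth (Problem~D.4.12)? We answer both questions,
and we determine which Fr\'echet half-Lie groups are Lie groups.\\[3mm]
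{\bf Main Theorem.} \emph{A half-Lie group modelled on a Fr\'echet space is a Lie
group, for its given manifold structure, if and only if each left translation is
H\"older continuous at~$1$.}\\[3mm]
The H\"older exponent and all constants may depend on the translation. In
particular, a topological group on a Fr\'echet manifold with separately smooth
multiplication is a Lie group. No modulus of continuity weaker than the H\"older
moduli suffices (Example~\ref{modulus}). Nenning and Rainer~\cite{NaR} found left
translations without any H\"older regularity in certain half-Lie groups of
diffeomorphisms. By the theorem, every Fr\'echet half-Lie group which is not a
Lie group has such translations.\\[3mm]
{\bf The problems of Gl\"ockner and Neeb.}
The answer to Problem~D.4.13 is positive, for all locally convex modelling spaces
(Proposition~\ref{inv}). The argument is short, and it is one step in the proof
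of the Main Theorem. The answer to Problem~D.4.12 is negative, already for a
polynomial one-parameter family of diffeomorphisms of a nuclear Fr\'echet space
(Theorem~\ref{counter}). In this example the inverses are H\"older continuous of
degree~$\frac13$. On Mackey complete manifolds, every larger degree forces
smoothness (Theorem~\ref{third}).\\[3mm]
{\bf A model case.}
Let $\pi$ be a continuous linear action of $\R$ on a Fr\'echet space~$E$. Then
$\R\times E$ is a half-Lie group under
\begin{equation}\label{semi}
(s,z)\cdot(t,z'):=(s+t,\;\pi(t)z+z').
\end{equation}
Its left translations are H\"older continuous if the orbits of $\pi$ are. In this
case Baire's theorem shows that $\pi(t)-1$ is of order $|t|^\alpha$ for a single
$\alpha>0$. Since
\[
\frac{\pi(2t)-1}{2t}-\frac{\pi(t)-1}{t}=\frac{(\pi(t)-1)^2}{2t},
\]
difference quotients at consecutive dyadic scales differ by a term of order
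$|t|^{2\alpha-1}$. Summing these terms doubles the exponent if $\alpha<\frac12$,
and produces a derivative if $\alpha>\frac12$.

In a general half-Lie group there are no linear operators to compose, and we have
no one-parameter groups at our disposal. Instead, we interpolate between the
H\"older bound and the smoothness of the right translations. By associativity,
the displacement $xy-x$ in a chart is then additive in~$y$, up to an error of
higher order.

The use of dyadic sums to raise a H\"older exponent and to obtain a derivative
from a Mackey-Cauchy sequence is due to Gl\"ockner~\cite{HOE}, who applied it to
homomorphisms between Lie groups; limits of this type go back to
Hyers~\cite{Hye}. Category arguments like those in Section~\ref{secbaire} were
used for group actions on Banach manifolds by Chernoff and
Marsden~\cite{CaM}.\\[3mm]
{\bf Organization of the paper.}
Section~\ref{secbase} contains notation and three lemmas of calculus, and
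Section~\ref{secinv} treats the inversion. In Section~\ref{secmain} we prove a
version of the Main Theorem for Mackey complete modelling spaces, under locally
uniform hypotheses. In Section~\ref{secbaire} we show that the uniformity is
automatic for Fr\'echet spaces. Families of diffeomorphisms are discussed in
Section~\ref{secfam}.

\section{Notation and basic facts}\label{secbase}
The lemmas of this section are proved in Appendix~\ref{app}.

\begin{numba}\label{calc}
Locally convex spaces are real and Hausdorff, and seminorms are continuous. For a
seminorm $p$ we put $\|x\|_p:=p(x)$ and $B^p_r(x):=\{y\colon\|y-x\|_p<r\}$. A map
$f$ is $C^k$ if it is continuous and its iterated directional derivatives
$d^jf(x;v_1,\ldots,v_j)$, $j\leq k$, exist and are jointly continuous. We use the
Chain Rule, Taylor's formula with integral remainder, and the fact that a
continuous map with continuous partial differentials is~$C^1$ (see~\cite{GaN}).
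We also use the following facts.
\begin{itemize}
\item[(a)] If $f$ is $C^1$, then $t^{-1}(f(x+tv)-f(x))$ extends to a continuous
map $f^{[1]}(x,v,t)$ with $f^{[1]}(x,v,0)=df(x;v)$ \cite[Prop.\,7.4]{BGN}. Hence
the Chain Rule applies to $f\circ c$ at~$0$ whenever the curve $c$ is
differentiable at~$0$.
\item[(b)] Let $A(x;v_1,\ldots,v_j)$ be continuous, and multilinear in the $v_i$.
Given $x_0$ and a seminorm $q$, there is a seminorm $p$ such that
$\|A(x;v_1,\ldots,v_j)\|_q\leq\prod_i\|v_i\|_p$ for all $x$ near $x_0$ and
all~$v_i$. This follows from continuity at $(x_0;0,\ldots,0)$.
\end{itemize}
\end{numba}

\begin{numba}
Let $\Phi$ and $\Psi$ be maps into locally convex spaces, defined near a
point~$a$, and let $\alpha>0$. We write
\[
\Phi=O(\Psi^\alpha)\quad\mbox{at }a
\]
if, for each seminorm $q$, there are a seminorm $p$ and a neighbourhood of~$a$ on
which $\|\Phi\|_q\leq\|\Psi\|_p^\alpha$. Both $p$ and the neighbourhood may depend
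on~$q$, but $\alpha$ may not. The symbol $O(\Psi_1^\alpha\Psi_2^\beta)$ is defined
in the same way. Constant factors can be absorbed into~$p$. Thus such estimates
can be added, and they survive substitutions which are continuous at the point in
question. If $\Phi=O(\Psi^\alpha)$ and $\Psi=O(\Theta^\beta)$, then
$\Phi=O(\Theta^{\alpha\beta})$. If $\Psi$ tends to $0$ at~$a$, then $\alpha$ can be
decreased.
\end{numba}

\begin{defn}
A map $f$ is \emph{H\"older continuous at $a$} if $f(x)-f(a)=O((x-a)^\alpha)$
at~$a$, for some $\alpha>0$. It is \emph{H\"older continuous of degree}
$\alpha\in\,]0,1]$ if $f(x)-f(x')=O((x-x')^\alpha)$ at $(a,a)$, for every $a$ in
its domain.
\end{defn}
These are the notions used in~\cite{HOE}. By \ref{calc}\,(b), $C^1$-maps are
H\"older continuous of degree~$1$. So both notions make sense for continuous maps
between manifolds.

\begin{numba}
We call a continuous map $\Phi(x,y)$ \emph{partially smooth} if all its partial
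differentials $d_1^j\Phi(x,y;v_1,\ldots,v_j)$ with respect to $x$ exist and are
jointly continuous. By \ref{calc}\,(b) and the Mean Value Theorem, we then have
\begin{equation}\label{lip}
\Phi(x,y)-\Phi(x',y)=O(x-x')\quad\mbox{at each point }(x_0,x_0,y_0).
\end{equation}
\end{numba}
The first lemma is a form of the Landau--Kolmogorov inequality. In the first two
lemmas, $x$ and $y$ lie in a locally convex space~$E$, and the values lie in a
locally convex space~$F$.

\begin{la}\label{interp}
Let $\Phi$ be partially smooth, with $\Phi(x,y)=O(y^\alpha)$ at $(x_0,0)$. Let
$0<\beta<\alpha$. For each $j\in\N$ and each seminorm $q$, there is a seminorm $p$
such that
\[
\|d_1^j\Phi(x,y;v_1,\ldots,v_j)\|_q\leq\|y\|_p^\beta\,\|v_1\|_p\cdots\|v_j\|_p
\]
for $x\in B^p_1(x_0)$, $y\in B^p_1(0)$ and $v_i\in E$. In particular,
$\Phi(x,y)-\Phi(x',y)=O((x-x')\,y^\beta)$ at $(x_0,x_0,0)$.
\end{la}
A sequence $(x_n)$ is \emph{Mackey-Cauchy} if $x_n-x_m\in r_{n,m}B$ for a bounded
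set $B$ and real numbers $r_{n,m}\to0$. A space is \emph{Mackey complete} if all
such sequences converge. Fr\'echet spaces are Mackey complete. The next lemma is
a version with parameters of the summation argument in \cite[\S3]{HOE}.

\begin{la}\label{dyadic}
Let $U\sub E$ be open, and let $D$ be a continuous map on an open neighbourhood
of $U\times\{0\}$, with $D(x,0)=0$. Put
\begin{equation}\label{delta}
\Delta(x,y,z):=D(x,y+z)-D(x,y)-D(x,z).
\end{equation}
\begin{itemize}
\item[\rm(a)] If $\Delta=O((y,z)^\gamma)$ at $(x_0,0,0)$ with $0<\gamma<1$, then
$D=O(y^\gamma)$ at $(x_0,0)$.
\item[\rm(b)] Let $F$ be Mackey complete. Suppose that for each $x_0\in U$ there
is $\gamma(x_0)>1$ with $\Delta=O((y,z)^{\gamma(x_0)})$ at $(x_0,0,0)$. Then there
is a continuous map $X\colon U\times E\to F$, linear in~$y$, such that
$D-X=O(y^{\gamma(x_0)})$ at $(x_0,0)$ for each $x_0\in U$.
\item[\rm(c)] If $D$ is partially smooth in {\rm(b)}, then so is~$X$.
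\end{itemize}
\end{la}
The last lemma is a standard fact (cf.\ \cite[Part~I, Thm.\,5.3.1]{Ham}).

\begin{la}\label{C1inv}
If a smooth bijection between open subsets of locally convex spaces has a
$C^1$-inverse, then the inverse is smooth.
\end{la}

\section{Continuous inversions are smooth}\label{secinv}
We write $m$ for the multiplication of a group, $\eta$ for its inversion, and
$\lambda_g$, $\rho_g$ for left and right translation by~$g$. The case $k=\infty$
of the following proposition solves \cite[Problem~D.4.13]{GaN}.

\begin{prop}\label{inv}
Let $G$ be a group and a smooth manifold modelled on a locally convex space, and
let $k\in\N\cup\{\infty\}$. If $m$ is $C^k$ and $\eta$ is continuous, then $\eta$
is~$C^k$.
\end{prop}
\begin{proof}
Let $c$ be a $C^1$-curve with $c(0)=1$. We work in a chart taking $1$ to~$0$. Then
$c(t)=t\,v(t)$ with $v$ continuous and $v(0)=c'(0)$. The curve $\delta:=\eta\circ c$
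is continuous, and $\delta(0)=0$. Since $m(0,\delta(t))=\delta(t)$ and
$m(c(t),\delta(t))=0$, we have
\[
\frac{\delta(t)}{t}=-m^{[1]}\big((0,\delta(t)),(v(t),0),t\big)\;\longrightarrow\;
-dm\big((0,0);(c'(0),0)\big)=-c'(0)
\]
as $t\to0$. Now let $c$ be a $C^1$-curve with $c'(0)=w\in T_gG$. As
$\eta(c(t))=g^{-1}\,\eta(c(t)g^{-1})$, the curve $\eta\circ c$ is differentiable
at~$0$, by the preceding and \ref{calc}\,(a). Its derivative is
\begin{equation}\label{Teta}
T\eta(w):=-Tm\big(0_{\eta(g)},\,Tm(w,0_{\eta(g)})\big).
\end{equation}
So $\eta$ has directional derivatives in all charts, given by (\ref{Teta}). If
$\eta$ is $C^j$ with $0\leq j<k$, then the right hand side is $C^j$ in $w\in TG$,
and so $\eta$ is $C^{j+1}$. The assertion follows by induction.
\end{proof}

\section{H\"older continuous multiplications are smooth}\label{secmain}
Let $G$ be a topological group and a smooth manifold. We fix a chart taking $1$
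to~$0$, and use it to identify elements $y,z$ near $1$ with vectors. Given any
further chart, we also identify the points $x$ of its domain with vectors, and put
\[
D(x,y):=xy-x.
\]
Here $xy$ is the group product, and the difference is formed in the second chart.
The map $D$ is continuous on an open set containing all points $(x,0)$, where it
vanishes.

\begin{defn}
We call $G$ \emph{admissible} if its modelling space is Mackey complete and the
following conditions hold.
\begin{itemize}
\item[(A1)] The multiplication is partially smooth in all charts.
\item[(A2)] For each $x_0\in G$ there is $\alpha>0$ such that $D(x,y)=O(y^\alpha)$
at $(x_0,0)$.
\end{itemize}
\end{defn}
Condition (A2) does not depend on the charts, because chart changes are H\"older
continuous of degree~$1$.

\begin{thm}\label{uniform}
Every admissible group is a Lie group.
\end{thm}
\begin{proof}
Let $G$ be admissible. We first show that $D$ is almost additive in~$y$ and
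deduce that $m$ is~$C^1$. We then show that $TG$ is again admissible, which allows
an induction. Let $\Delta$ be as in (\ref{delta}).

\begin{la}\label{gain}
There is $\theta>1$ with the following property. For all $x_0\in G$ and
$\alpha>0$, if $D=O(y^\alpha)$ at $(x_0,0)$, then $\Delta=O((y,z)^{\theta\alpha})$
at $(x_0,0,0)$.
\end{la}
\begin{proof}
Let $D^0$ be the map $D$ belonging to the fixed chart around~$1$. Choose
$\beta\in\,]0,1[$ smaller than an exponent which (A2) provides for $D^0$ at
$(0,0)$, and put $\theta:=1+\beta$. All estimates below are at
$(x,y,z)=(x_0,0,0)$. Since $D^0(0,z)=z$, Lemma~\ref{interp} gives
\begin{equation}\label{prod}
yz-y-z=D^0(y,z)-D^0(0,z)=O(y\,z^\beta)=O((y,z)^\theta).
\end{equation}
Let $u:=(yz)^{-1}$, and let $e$ be the group product of the elements $y+z$
and~$u$. Both $u$ and $e$ depend continuously on $(y,z)$ and vanish at $(0,0)$.
As $(yz)u=0$, we obtain from (\ref{lip}) and (\ref{prod}) that
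\[
e=m(y+z,u)-m(yz,u)=O((y,z)^\theta).
\]
In the group we have $y+z=e\,(yz)$. Hence, by (\ref{lip}) and the hypothesis,
\begin{equation}\label{first}
D(x,y+z)-D(x,yz)=m(xe,yz)-m(x,yz)=O(xe-x)=O((y,z)^{\theta\alpha}).
\end{equation}
Associativity gives $D(x,yz)=D(x,y)+D(xy,z)$. Applying Lemma~\ref{interp} to $D$,
with the exponent $\beta\alpha<\alpha$, we get
\[
D(x,yz)-D(x,y)-D(x,z)=D(xy,z)-D(x,z)=O\big((xy-x)\,z^{\beta\alpha}\big)
=O((y,z)^{\theta\alpha}).
\]
It remains to add this estimate to (\ref{first}).
\end{proof}

Fix $x_0\in G$ and an exponent $\alpha$ as in (A2). After decreasing $\alpha$, we
may assume that $\theta^n\alpha\neq1$ for all~$n$. As long as $\theta\alpha<1$,
Lemmas~\ref{gain} and~\ref{dyadic}\,(a) allow us to replace $\alpha$
by~$\theta\alpha$. After finitely many steps we have $\theta\alpha>1$. Thus, in
each chart, $D$ satisfies the hypotheses of Lemma~\ref{dyadic}\,(b) and~(c). Let
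$X$ be the partially smooth map obtained there.

\begin{la}\label{isC1}
The maps $m$ and $\eta$ are $C^1$.
\end{la}
\begin{proof}
Let $c$ be a $C^1$-curve with $c(0)=1$. For fixed $x$, we have
$D(x,c(t))=X(x,c(t))+O(t^\gamma)$ at $t=0$, with $\gamma>1$. So $t\mapsto xc(t)$
is differentiable at~$0$, with derivative $X(x,c'(0))$. In particular, the maps
$X$ for the various charts combine to a map $X\colon G\times T_1G\to TG$.

For $w\in T_hG$, put $\omega(w):=T\rho_{h^{-1}}(w)$. The map
$\omega\colon TG\to T_1G$ is continuous, by (A1) and the continuity of~$\eta$. If
$c$ is a $C^1$-curve with $c'(0)=w$ and $g\in G$, then the curve
\[
g\,c(t)=\rho_h\big(g\,(c(t)h^{-1})\big)
\]
is differentiable at $0$, with derivative $T\rho_h\,X(g,\omega(w))$. This is
continuous in $(g,w)$, by (A1). Hence both partial differentials of $m$ exist and
are continuous. So $m$ is $C^1$, and
\begin{equation}\label{Tm}
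Tm(v,w)=T\rho_h\big(v+X(g,\omega(w))\big)\qquad\mbox{for $v\in T_gG$, $w\in T_hG$.}
\end{equation}
By Proposition~\ref{inv}, also $\eta$ is $C^1$.
\end{proof}

\begin{la}\label{TG}
The manifold $TG$, with the multiplication $Tm$, is an admissible group.
\end{la}
\begin{proof}
By Lemma~\ref{isC1} and the Chain Rule, $TG$ is a topological group with
inversion $T\eta$ and identity~$0_1$. Its modelling space is a product of two
Mackey complete spaces. In charts, (\ref{Tm}) reads
\[
Tm\big((x,v),(y,w)\big)=\Big(m(x,y),\;d_1m\big(x,y;\,v+X(x,\omega(y,w))\big)\Big).
\]
As $m$ and $X$ are partially smooth and $\omega$ is continuous, this map has
jointly continuous partial differentials of all orders in $(x,v)$. So (A1) holds
for~$TG$.

The analogue of $D$ for $TG$ takes $((x,v),(y,w))$ to
\[
\big(D(x,y),\;d_1D(x,y;v)+d_2D(x,y;w)\big).
\]
At a point $((x_0,v_0),(0,0))$ we have $D=O(y^\alpha)$ for some $\alpha\in\,]0,1]$.
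Then $d_1D(x,y;v)=O(y^{\alpha/2})$ by Lemma~\ref{interp}, and $d_2D(x,y;w)=O(w)$
by \ref{calc}\,(b). So (A2) holds for~$TG$.
\end{proof}

We now show by induction on $k$ that every admissible group has a
$C^k$-multiplication. For $k=1$ this is Lemma~\ref{isC1}. If it holds for~$k$,
then $Tm$ is $C^k$ by Lemma~\ref{TG}, and so $m$ is $C^{k+1}$. Hence $m$ is
smooth, and so is $\eta$ by Proposition~\ref{inv}. This proves
Theorem~\ref{uniform}.
\end{proof}

\section{Half-Lie groups modelled on Fr\'echet spaces}\label{secbaire}
In this section, $G$ is a half-Lie group modelled on a Fr\'echet space~$E$. In a
chart taking $1$ to~$0$, we choose an open convex $0$-neighbourhood $V$ such that
$m$ is defined on $(V+V)\times V$. We use the following theorem of Baire: a
pointwise limit of a sequence of continuous maps from a completely metrizable
space to a metric space is continuous at each point of a dense $G_\delta$-set.

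\begin{la}\label{A1}
The group $G$ satisfies {\rm(A1)}.
\end{la}
\begin{proof}
The partial differentials $d_1^jm$ exist, since right translations are smooth. In
any charts, consider the difference quotients
\begin{align}
Q_{j,n}(x,y;v_1,\ldots,v_j)&:=n^j\sum_{I\sub\{1,\ldots,j\}}(-1)^{j-|I|}\,
m\Big(x+\frac1n\sum_{i\in I}v_i,\,y\Big)\nonumber\\
&=\int_{[0,1]^j}d_1^jm\Big(x+\frac1n\sum_{i=1}^js_iv_i,\,y;\,v_1,\ldots,v_j\Big)\,ds.
\label{quot}
\end{align}
They are continuous and converge pointwise to $d_1^jm$ as $n\to\infty$. Call a
pair $(g,h)\in G\times G$ \emph{good} if, in charts, for each $j\in\N$ and each
seminorm $q$ there is a seminorm $p$ such that
\begin{equation}\label{good}
\|d_1^jm(x,y;v_1,\ldots,v_j)\|_q\leq\|v_1\|_p\cdots\|v_j\|_p
\end{equation}
for all $(x,y)$ in some neighbourhood of $(g,h)$ and all $v_i\in E$.

\emph{A good pair exists.} In the chart around~$1$, we regard $d_1^jm$ and the
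$Q_{j,n}$ with $n\geq j$ as maps on the completely metrizable space
$V\times V\times V^\N$. By Baire's theorem, the maps $d_1^jm$ have a common point
of continuity $(g_0,h_0,(a_i)_{i\in\N})$. Given $j$ and~$q$, there is thus a
seminorm $p$ such that $\|d_1^jm\|_q$ is bounded for $(x,y)$ near $(g_0,h_0)$ and
$v_i\in B^p_1(a_i)$. Writing $v_i=(a_i+v_i)-a_i$ and using multilinearity, we see
that it is also bounded for $v_i\in B^p_1(0)$. This gives (\ref{good}) for a
multiple of~$p$.

\emph{Every pair is good.} By the higher order Chain Rule, \ref{calc}\,(b) and the
continuity of~$m$, the estimates (\ref{good}) pass from $m$ to any map
$(x,y)\mapsto A(m(B(x),C(y)))$ with $A$, $B$ smooth and $C$ continuous. In
particular, goodness does not depend on the charts. Given $(g,h)$, put
$z:=g_0^{-1}g$ and $c:=h_0^{-1}zh$. Then
\[
xy=\rho_c\big(m(\rho_{z^{-1}}(x),\,zyc^{-1})\big),
\]
where $gz^{-1}=g_0$ and $zhc^{-1}=h_0$. So $(g,h)$ is good.

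Finally, fix $j$, a seminorm $q$, and a point in the domain of $d_1^jm$. Let $p$
be as in (\ref{good}) for the order $j+1$. On a neighbourhood of the point, and
for all large~$n$, formula (\ref{quot}) yields
\[
\|(Q_{j,n}-d_1^jm)(x,y;v_1,\ldots,v_j)\|_q\leq
\frac1n\Big(\sum_i\|v_i\|_p\Big)\prod_i\|v_i\|_p.
\]
Thus the convergence with respect to $q$ is uniform near the point. As $q$ was
arbitrary, $d_1^jm$ is continuous there.
\end{proof}

\begin{la}\label{A2}
If each left translation is H\"older continuous at~$1$, then $G$ satisfies
{\rm(A2)}.
\end{la}
\begin{proof}
Choose seminorms $q_1\leq q_2\leq\cdots$ such that each seminorm on $E$ is
dominated by one of them. For $n,j,k\in\N$, the set
\[
C_{n,j,k}:=\big\{x\in V\colon\|xy-x\|_{q_j}\leq\|y\|_{q_k}^{1/n}
\mbox{ for all }y\in V\cap B_1^{q_k}(0)\big\}
\]
is closed in~$V$, so its boundary is nowhere dense. As $V$ is a Baire space, some
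$x_0\in V$ lies in none of these boundaries. Since $\lambda_{x_0}$ is H\"older
continuous at~$1$, there is $n$ such that, for each~$j$, we have
$x_0\in C_{n,j,k}$ for some~$k$. Then $x_0$ is an interior point of $C_{n,j,k}$.
Thus $xy-x=O(y^{1/n})$ at $(x_0,0)$.

Now let $g\in G$ and $z:=x_0^{-1}g$. For $(x,y)$ near $(g,0)$, put $x':=xz^{-1}$
and $y':=zyz^{-1}$. Then $(x',y')$ tends to $(x_0,0)$. Moreover, $y'=O(y^\beta)$
for some $\beta>0$, because $\lambda_z$ is H\"older continuous at~$1$ and
$\rho_{z^{-1}}$ is smooth. Hence
\[
xy-x=\rho_z(x'y')-\rho_z(x')=O(x'y'-x')=O(y^{\beta/n})\quad\mbox{at }(g,0),
\]
as required.
\end{proof}

\noindent{\bf Proof of the Main Theorem.}
If the left translations are H\"older continuous at~$1$, then $G$ is admissible by
Lemmas~\ref{A1} and~\ref{A2}, and Theorem~\ref{uniform} applies. The converse
holds because smooth maps are H\"older continuous.\qed

\begin{rem}
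If the manifold $G$ is metrizable, one need not assume that the group operations
are continuous. Indeed, $G$ is then completely metrizable. Each $\lambda_g$ is
continuous at~$1$ and commutes with the right translations, so it is continuous.
A completely metrizable group with separately continuous multiplication is a
topological group~\cite{Bou}.
\end{rem}
The H\"older moduli in the Main Theorem cannot be replaced by any weaker one.

\begin{exa}\label{modulus}
Let $\sigma\colon[0,\infty[\,\to[0,\infty[$ be continuous, concave and increasing,
with $\sigma(0)=0$. Assume that $\sigma(t)t^{-\alpha}$ is unbounded near~$0$ for
every $\alpha>0$. Choose $t_j\in\,]0,2^{-j}]$ with $\sigma(t_j)\geq t_j^{1/j}$. Let
$E$ be the Fr\'echet space of all $z\in\C^\N$ such that
\[
\|z\|_n:=\sum_{j=1}^\infty t_j^{-n/j}|z_j|<\infty\qquad\mbox{for all }n\in\N.
\]
The maps $\pi(t)z:=(e^{it/t_j}z_j)_j$ preserve these norms. By concavity,
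\[
|e^{it/t_j}-1|\leq2\min\{1,|t|/t_j\}\leq2\sigma(|t|)/\sigma(t_j),
\]
so that $\|\pi(t)z-z\|_n\leq2\sigma(|t|)\,\|z\|_{n+1}$. Hence (\ref{semi}) makes
$\R\times E$ a half-Lie group, and each left translation has a multiple of
$\sigma$ as a local modulus of continuity, for each norm. It is not a Lie group.
Indeed, $z:=(t_j^{1/2})_j$ lies in~$E$, whereas a derivative of $t\mapsto\pi(t)z$
at~$0$ would have to be the unbounded sequence $(i\,t_j^{-1/2})_j$.
\end{exa}

\section{Smooth families of diffeomorphisms}\label{secfam}
We now turn to \cite[Problem~D.4.12]{GaN}, beginning with the positive result. It
assumes nothing about the invertibility of derivatives.

\begin{thm}\label{third}
Let $N$, $M$ and $M'$ be smooth manifolds modelled on locally convex spaces, the
modelling space of $M$ being Mackey complete. Let $\varphi\colon N\times M\to M'$
be smooth, and suppose that each $\varphi(n,\cdot)$ is bijective, with inverse
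$\psi(n,\cdot)$. If $\psi\colon N\times M'\to M$ is H\"older continuous of some
degree $\alpha>\frac13$, then $\psi$ is smooth.
\end{thm}
\begin{proof}
The map $f(n,x):=(n,\varphi(n,x))$ is a smooth homeomorphism with inverse
$g(n,y):=(n,\psi(n,y))$. Passing to charts, we obtain a smooth bijection
$f\colon U\to V$ between open subsets of locally convex spaces, whose inverse $g$
is H\"older continuous of degree~$\alpha$. We first raise the exponent.

\begin{la}\label{raise}
If $\frac13<\alpha<1$, then $g$ is H\"older continuous of degree
$\alpha':=1-\frac32(1-\alpha)^2$.
\end{la}
\begin{proof}
Let $y_0\in V$, let $x_0:=g(y_0)$, and let $q$ be a seminorm. We choose seminorms
$p$, $r$ and $s\geq p$, in this order, such that:
\begin{itemize}
\item[(i)] $B^p_1(y_0)\sub V$, and $\|g(y)-g(y')\|_q\leq\|y-y'\|_p^\alpha$ on this
ball;
\item[(ii)] $B^r_2(x_0)\sub U$, $f(B^r_2(x_0))\sub B^p_1(y_0)$, and
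$\|d^3f(x;v,v,v)\|_p\leq\|v\|_r^3$ for $x\in B^r_2(x_0)$ and all~$v$;
\item[(iii)] $\|g(y)-g(y')\|_r\leq\|y-y'\|_s^\alpha$ on $B^s_1(y_0)$.
\end{itemize}
For $x\in B^r_1(x_0)$ and $\|v\|_r\leq1$, Taylor's formula and (ii) give
\begin{equation}\label{odd}
f(x+v)-f(x-v)=2\,df(x;v)+S(x,v)\qquad\mbox{with }\|S(x,v)\|_p\leq\|v\|_r^3,
\end{equation}
since the terms of second order cancel.

Let $y_\pm\in B^s_{1/2}(y_0)$ and $\|y_+-y_-\|_s<t\leq1$. Write $g(y_\pm)=x\pm v$.
By (iii), $x\in B^r_1(x_0)$ and $\|v\|_r\leq\frac12t^\alpha$. We stretch the
segment from $x-v$ to $x+v$ by the factor
\[
\lambda:=t^{(1-3\alpha)/2}\geq1.
\]
Then $\|\lambda v\|_r\leq t^{(1-\alpha)/2}\leq1$ and $\lambda^2t^{3\alpha}=t$.
Applying (\ref{odd}) to $v$ and to $\lambda v$, we obtain
\[
f(x+\lambda v)-f(x-\lambda v)=\lambda(y_+-y_-)-\lambda S(x,v)+S(x,\lambda v).
\]
The seminorm $p$ of the right hand side is at most
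$\lambda t+\frac18(\lambda+\lambda^3)t^{3\alpha}\leq2\lambda t$. By (i) and (ii),
it follows that $\|2\lambda v\|_q\leq(2\lambda t)^\alpha$. Hence
\[
\|g(y_+)-g(y_-)\|_q\leq2\lambda^{\alpha-1}t^\alpha
=2\,t^{\alpha+(1-\alpha)(3\alpha-1)/2}=2\,t^{\alpha'}.
\]
Now let $t$ decrease to $\|y_+-y_-\|_s$.
\end{proof}

As $\frac32(1-\alpha)<1$, repeated use of Lemma~\ref{raise} produces exponents
tending to~$1$. We may therefore assume that $2\alpha^2>1$. Put
$D(y,w):=g(y+w)-g(y)$, and let $\Delta$ be as in (\ref{delta}). Abbreviate
$x:=g(y)$, $a:=D(y,w)$ and $b:=D(y,z)$. At each point $(y_0,0,0)$, we obtain from
\ref{calc}\,(b), applied to $d^2f$, that
\[
f(x+a+b)-(y+w+z)=f(x+a+b)-f(x+a)-f(x+b)+f(x)=O((w,z)^{2\alpha}).
\]
Consequently
\[
\Delta(y,w,z)=g(y+w+z)-g\big(f(x+a+b)\big)=O\big((w,z)^{2\alpha^2}\big).
\]
Lemma~\ref{dyadic}\,(b) applies to the second component of~$D$, which takes values
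in the modelling space of~$M$. It shows that $\psi$ has a continuous differential.
Thus $g$ is $C^1$, and it is smooth by Lemma~\ref{C1inv}. This proves
Theorem~\ref{third}.
\end{proof}

Let $E$ be the nuclear Fr\'echet space of rapidly decreasing real sequences, with
the norms $\|x\|_n:=\sup_kk^n|x_k|$. The next theorem answers
\cite[Problem~D.4.12]{GaN} in the negative, and shows that Theorem~\ref{third}
fails for $\alpha=\frac13$.

\begin{thm}\label{counter}
Let $\theta_k(t):=(t-\frac1k)^2+e^{-k}$ and
\[
\varphi\colon\R\times E\to E,\qquad
\varphi(t,x):=\big(x_k^3+\theta_k(t)\,x_k\big)_{k\in\N}.
\]
Then $\varphi$ is smooth, and each $\varphi(t,\cdot)$ is a diffeomorphism of~$E$.
The map $\psi(t,y):=\varphi(t,\cdot)^{-1}(y)$ is H\"older continuous of
degree~$\frac13$, but it is not~$C^1$.
\end{thm}
\begin{proof}
The map $\varphi$ is a continuous polynomial, so it is smooth. Each function
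$\xi\mapsto\xi^3+\theta_k(t)\xi$ is a bijection of~$\R$, and its absolute value is
at least $|\xi|^3$. Thus $\varphi(t,\cdot)$ is a bijection of~$E$, and
$\|\psi(t,y)\|_n\leq\|y\|_{3n}^{1/3}$. If $y=\varphi(t,x)$ and $y'=\varphi(t',x')$,
then
\begin{equation}\label{cubic}
(x_k-x_k')\big(x_k^2+x_kx_k'+(x_k')^2+\theta_k(t)\big)
=y_k-y_k'+\big(\theta_k(t')-\theta_k(t)\big)x_k'.
\end{equation}
The second factor on the left is at least $\frac14(x_k-x_k')^2+\theta_k(t)$.

For fixed~$t$, the numbers $k^2\theta_k(t)=(kt-1)^2+k^2e^{-k}$ have a positive
infimum $c(t)$: they are at least $1$ if $t=0$, and they tend to $\infty$
otherwise. So (\ref{cubic}), with $t'=t$, gives
$\|x-x'\|_n\leq c(t)^{-1}\|y-y'\|_{n+2}$. By Theorem~\ref{third}, with $N$ a
point, $\psi(t,\cdot)$ is smooth.

For arbitrary $t$ and $t'$, equation (\ref{cubic}) gives
\[
\|x-x'\|_n^3\leq4\,\|y-y'\|_{3n}+4\,(|t|+|t'|+2)\,\|y'\|_{9n}^{1/3}\,|t-t'|.
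\]
Hence $\psi$ is H\"older continuous of degree~$\frac13$.

Finally, let $u_k\in E$ be the $k$th unit vector. Since $\theta_k(\frac1k)=e^{-k}$,
we have $d_2\psi(\frac1k,0;\,e^{-k}u_k)=u_k$. As $k\to\infty$, the vectors
$e^{-k}u_k$ tend to $0$ in~$E$, but the $u_k$ do not. So $d_2\psi$ is
discontinuous at $(0,0;0)$.
\end{proof}

\appendix
\section{Proofs of the lemmas in Section~\ref{secbase}}\label{app}
{\bf Proof of Lemma~\ref{interp}.}
Choose an integer $N>j$ with $\alpha(1-j/N)\geq\beta$. Choose $p$ such that $\Phi$
is defined on $B^p_2(x_0)\times B^p_1(0)$ and satisfies there
\[
\|\Phi(x,y)\|_q\leq\|y\|_p^\alpha\quad\mbox{and}\quad
\|d_1^N\Phi(x,y;v,\ldots,v)\|_q\leq\|v\|_p^N.
\]
Let $x\in B^p_1(x_0)$, $y\in B^p_1(0)$ and $\|v\|_p\leq1$, and let
$\|y\|_p^{\alpha/N}<h\leq1$. The Taylor polynomial $P$ of order $N-1$ of
$t\mapsto\Phi(x+thv,y)$ at~$0$ satisfies
$\|P(t)\|_q\leq\|y\|_p^\alpha+h^N\leq2h^N$ on $[0,1]$. Its coefficients are fixed
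linear combinations of its values at $N$ points of $[0,1]$. Hence
\[
h^j\,\|d_1^j\Phi(x,y;v,\ldots,v)\|_q\leq C\,h^N,
\]
with $C$ depending only on~$N$. Letting $h$ decrease to $\|y\|_p^{\alpha/N}$, we
get $\|d_1^j\Phi(x,y;v,\ldots,v)\|_q\leq C\|y\|_p^\beta$. By polarization and
homogeneity, the first assertion holds for a multiple of~$p$. The second follows
from the case $j=1$ and the Mean Value Theorem.\qed

\noindent{\bf Proof of Lemma~\ref{dyadic}.}
Put $D_n(x,y):=2^nD(x,2^{-n}y)$ and $R(x,y):=\Delta(x,\frac12y,\frac12y)$. Then
\[
D_n(x,y)-D_{n+1}(x,y)=2^nR(x,2^{-n}y).
\]
Suppose that $\Delta=O((y,z)^\gamma)$ at $(x_0,0,0)$. Given $q$, choose $p$ such
that $B^p_1(x_0)\sub U$, and such that $D$ is defined on
$B^p_1(x_0)\times B^p_1(0)$, with $\|D\|_q\leq1$ and
$\|R(x,y)\|_q\leq\|y\|_p^\gamma$ there. Then
\begin{equation}\label{step}
\|(D_n-D_{n+1})(x,y)\|_q\leq2^{n(1-\gamma)}\|y\|_p^\gamma
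\qquad\mbox{for $x\in B^p_1(x_0)$, $\|y\|_p<2^n$.}
\end{equation}

(a) Summing (\ref{step}), we get $\|D_n\|_q\leq C\,2^{n(1-\gamma)}$ on
$B^p_1(x_0)\times B^p_1(0)$ for all $n\geq0$, with $C$ depending only on~$\gamma$.
That is, $\|D(x,y)\|_q\leq C\,2^{-n\gamma}$ whenever $\|y\|_p<2^{-n}$. Take $n$
maximal with this property, or let $n\to\infty$ if $\|y\|_p=0$. This gives
$\|D(x,y)\|_q\leq2C\,\|y\|_p^\gamma$.

(b) Let $x_0\in U$, $y_0\in E$, $\gamma:=\gamma(x_0)$ and
$c:=(1-2^{1-\gamma})^{-1}$. The vectors
$2^{n(\gamma-1)}(D_n-D_{n+1})(x_0,y_0)$ are defined for large~$n$. They form a
bounded sequence, since for each $q$ the estimate (\ref{step}) applies to all but
finitely many of them. If $B$ is their absolutely convex hull, then
$(D_n-D_l)(x_0,y_0)\in c\,2^{n(1-\gamma)}B$ for $l\geq n$. By Mackey completeness,
$X:=\lim_nD_n$ exists at every point of $U\times E$. Now (\ref{step}) yields
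\[
\|(D_n-X)(x,y)\|_q\leq c\,2^{n(1-\gamma)}\|y\|_p^\gamma
\qquad\mbox{for $x\in B^p_1(x_0)$, $\|y\|_p<2^n$.}
\]
The case $n=0$ gives $D-X=O(y^\gamma)$ at $(x_0,0)$. The estimate also shows that,
for each~$q$, the convergence with respect to $q$ is uniform near $(x_0,y_0)$. So
$X$ is continuous. As $2^n\Delta(x_0,2^{-n}y,2^{-n}z)\to0$, the map $X(x_0,\cdot)$
is additive. Being continuous, it is linear.

(c) Apply Lemma~\ref{interp} to $R$ at $(x_0,0)$, with $1<\beta<\gamma(x_0)$. For
each $j$ and $q$, we obtain $p$ such that
\[
\|d_1^j(D_n-D_{n+1})(x,y;v_1,\ldots,v_j)\|_q\leq
2^{n(1-\beta)}\|y\|_p^\beta\,\|v_1\|_p\cdots\|v_j\|_p
\]
for $x\in B^p_1(x_0)$ and $\|y\|_p<2^n$. As in (b), the maps $d_1^jD_n$ converge
to a continuous map $X_j$, locally uniformly with respect to each seminorm, and
hence uniformly on compact sets. Put $X_0:=X$. Passing to the limit in the
Fundamental Theorem of Calculus for $d_1^jD_n$, we find for small $t$ that
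\[
X_j(x+tv,y;v_1,\ldots,v_j)-X_j(x,y;v_1,\ldots,v_j)
=\int_0^tX_{j+1}(x+sv,y;v_1,\ldots,v_j,v)\,ds.
\]
Thus $d_1^jX=X_j$ for all~$j$.\qed

\noindent{\bf Proof of Lemma~\ref{C1inv}.}
Let $f$ be the bijection and $g$ its inverse. By the Chain Rule, $dg(y;\cdot)$ is
the inverse of $df(g(y);\cdot)$. With $u:=dg(y;z)$ and $y':=y+tw$, we therefore
have
\[
dg(y';z)-dg(y;z)=dg\big(y';\,df(g(y);u)-df(g(y');u)\big).
\]
Dividing by $t$ and letting $t\to0$, we obtain the partial differential of $dg$
with respect to~$y$. It is continuous, so $dg$ is $C^1$, with
\[
d(dg)\big((y,z);(w,z')\big)=dg(y;z')-dg\Big(y;\,d^2f\big(g(y);\,dg(y;z),\,dg(y;w)\big)\Big).
\]
If $g$ is $C^k$, then the right hand side is $C^{k-1}$. So $dg$ is $C^k$ and $g$
is $C^{k+1}$.\qed

\end{document}
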